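\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\CxC}{\mathcal{C}^2_\pm}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Xr}{\mathrm{X}}
\newcommand{\Yr}{\mathrm{Y}}
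\newcommand{\Bl}{B\ell}
\newcommand{\WSh}{\mathcal{WS}h}
\newcommand{\Vect}{\mathcal{V}ect}

\title{Stability of Cardy algebras and sewing constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong, Li and Runkel proved that an exact solution of finitely many constraints in genus 0 and 1, a Cardy algebra, determines consistent open-closed correlators on all world sheets. We show that in the unitary case these constraints need only hold approximately. Reflection positive structure constants which satisfy them up to $\eps$ in operator norm lie within $K\sqrt\eps$ of those of an exact solution to the sewing constraints in all genera. The constant $K$ is absolute: it depends neither on the modular tensor category nor on the number of fields. No unit, non-degeneracy or uniqueness of the vacuum is assumed. The exponent $1/2$ is optimal, and reflection positivity cannot be dropped. For arbitrary modular tensor categories and arbitrary data we prove that the relative violation of any sewing constraint is $O(\eps)$, uniformly in the world sheet.
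\end{abstract}

\tableofcontents

\section{Introduction and Summary}

The correlators of an open-closed rational conformal field theory are built from three families of structure constants: boundary, bulk and bulk-boundary. Their consistency on all world sheets follows from a few equations in genus 0 and 1 \cite{Le,KLR}. This paper is about structure constants which satisfy these equations only up to an error. Such data arise whenever the equations are solved numerically, and approximate conformal field theories have also been proposed as objects in their own right \cite{BdB}.

There are two difficulties. The proof of consistency in \cite{KLR} connects two decompositions of a world sheet by elementary moves, and the number of moves is unbounded even on a fixed world sheet. So the errors cannot simply be added up. Secondly, for fixed state spaces a compactness argument shows that an approximate solution is near an exact one, but the accuracy it requires depends on the category and on the number of fields.

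\medskip

The earlier work and the new results are related as follows.

\begin{itemize}\setlength{\leftskip}{-1em}
\item \emph{Exact solutions.} Solutions to the sewing constraints were defined in \cite{unique}, and classified there under assumptions which include a unique closed vacuum. Kong, Li and Runkel removed the assumptions. They gave a presentation by 12 generators and 32 relations \cite[Thm.\,2.8]{KLR}, and deduced that solutions correspond to Cardy algebras on retracts of the state spaces \cite[Thm.\,3.8]{KLR}. Later work extends the theory to non-semisimple categories \cite{FS,Wo,HR}. In all these papers the constraints hold exactly.

\item \emph{Stability.} Correcting an approximate algebraic structure by a Newton iteration based on the vanishing of cohomology is a classical method \cite{Jo,RT,Ka}. The closest result to ours is Kitaev's theorem that a finite-dimensional $\eps$-$C^*$-algebra is $O(\eps)$-isomorphic to a $C^*$-algebra, with a dimension-free constant \cite{Ki}. It concerns algebras in vector spaces, and it assumes an approximate unit and an approximate $C^*$-identity, which exclude degenerate products. We know of no earlier uniform result for Frobenius algebras in tensor categories, or for the genus 1 constraints.

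\item \emph{This paper.} Our main result is Theorem \ref{thm:main}. Let $\Cc$ be a unitary modular tensor category. Take reflection positive structure constants, scaled so that the boundary product has norm at most 1, which satisfy the genus 0 and 1 constraints up to $\eps\le 1$. Then there is an exact solution to the sewing constraints, on the same state spaces, whose structure constants differ from the given ones by at most
\[
 K\sqrt{\eps}\,,\qquad K \text{ an absolute constant.}
\]
For non-degenerate data the nearby solution is essentially unique (Corollary \ref{cor:unique}). Section \ref{sec:examples} shows that the exponent cannot be improved, and that no uniform bound holds without reflection positivity.

What remains true for all modular tensor categories and all data is Theorem \ref{thm:general}. It is a version of \cite[Thm.\,2.8]{KLR} with an error term that is linear in $\eps$ and uniform in the world sheet and its decompositions.
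\end{itemize}

Most of the work goes into Theorem \ref{thm:crossing}, which treats a single crossing equation in a unitary fusion category. Its proof combines a Laplacian on cyclic cochains, a spectral cut-off which removes the degenerate part of the product, and an induction over scales which gives the sharp exponent. The exact theorems of \cite{KLR} are used, not reproved. We have not tried to compute $K$.

\section{Sewing and crossing up to an error}

\subsection{Generators and relations with an error term}

We use the notation of \cite[Sect.\,2]{KLR}. Let $U,F:\WSh\to\Vect$ be homotopy invariant symmetric monoidal functors from open-closed world sheets to finite-dimensional complex vector spaces, and suppose that $U$ sends every morphism to an isomorphism. The main example is the trivial functor $U$ and the functor $F=\Bl$ of conformal blocks of a modular tensor category. In that case a monoidal natural transformation $U\to F$ is called a \emph{solution to the sewing constraints}.

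Put $\Vc=\bigoplus_\alpha\Hom(U(\Xr_\alpha),F(\Xr_\alpha))$, where $\Xr_\alpha$ runs over the 12 generating world sheets. A decomposition $\Xr^d$ of a world sheet $\Xr$ into generators defines, by sewing, a polynomial map $C_{\Xr^d}:\Vc\to\Hom(U(\Xr),F(\Xr))$. Each of the relations R1--R32 compares two decompositions of a connected world sheet. Let $r(c)$ be the list of the 32 differences. Then \cite[Thm.\,2.8]{KLR} says that $c\in\Vc$ extends to a monoidal natural transformation if and only if $r(c)=0$. In particular $C_{\Xr^d}(c)$ is then independent of the decomposition. Fix norms on $\Vc$ and on the target of $r$.

\begin{thm}\label{thm:general}
Let $0<R_0<R_1$. There is a constant $K_0$, depending on $U$, $F$, $R_0$, $R_1$ and the chosen norms, with the following property. For every world sheet $\Xr$, any two decompositions $\Xr^d_1,\Xr^d_2$ of it, any norm on $\Hom(U(\Xr),F(\Xr))$ and all $\|c\|\le R_0$,
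\begin{equation}\label{eq:general}
 \big\|C_{\Xr^d_1}(c)-C_{\Xr^d_2}(c)\big\|\;\le\;K_0\,\|r(c)\|\,
 \sup_{\|c'\|\le R_1}\big\|C_{\Xr^d_1}(c')-C_{\Xr^d_2}(c')\big\|\ .
\end{equation}
\end{thm}

\begin{proof}
Let $I\subset\Cb[\Vc]$ be the ideal generated by the components $r_1,\dots,r_N$ of $r$. We first show that the components of $C_{\Xr^d_1}-C_{\Xr^d_2}$ lie in $I$, and not only in its radical.

Let $J\supset I$ be a proper ideal of finite codimension and let $S=\Cb[\Vc]/J$. Define
\[
 F_S(\Xr)=F(\Xr)\otimes S^{\otimes\pi_0(\dot\Xr)},
\]
where $\dot\Xr$ is the quotient surface of $\Xr$. A morphism acts by $F$ on the first factor, and multiplies the copies of $S$ belonging to components which it joins. This is again a homotopy invariant symmetric monoidal functor to $\Vect$. The tautological element of $\Vc\otimes S$ is a choice of values on the generators for the pair $U,F_S$. It satisfies R1--R32 because $I\subset J$ and the world sheets in these relations are connected. Apply \cite[Thm.\,2.8]{KLR} to $F_S$ and multiply all copies of $S$. This gives $C_{\Xr^d_1}\equiv C_{\Xr^d_2}$ modulo $J$. By Krull's theorem $I$ is the intersection of all such $J$.

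Let $\Omega\subset\Vc$ be the open ball of radius $R_1$. The map $\mathcal O(\Omega)^N\to\mathcal O(\Omega)$, $(h_i)\mapsto\sum h_ir_i$, between Fr\'echet spaces of holomorphic functions has closed image, by Cartan's Theorem B and the closure theorem for coherent subsheaves \cite{GR}. By the open mapping theorem there is $K_1$ such that every $\phi\in I$ can be written as $\sum h_ir_i$ with $|h_i(c)|\le K_1\sup_\Omega|\phi|$ for $\|c\|\le R_0$. Apply this to $\phi=\lambda\circ(C_{\Xr^d_1}-C_{\Xr^d_2})$ for all linear functionals $\lambda$ of norm one.
\end{proof}

\begin{rema}
Suppose that $U$ is trivial and that the mapping class group of $\Xr$ acts on $F(\Xr)$ by isometries, as it does for the blocks of a unitary category. Decompositions with at most $n$ pieces form finitely many orbits under this group. Hence the supremum in \eqref{eq:general} is bounded in terms of $\Xr$ and $n$, however many moves separate the two decompositions.
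\end{rema}

\subsection{Real objects and channel norms}

From now on all constants are absolute unless we say otherwise, and $O(x)$ denotes a morphism of norm at most an absolute constant times $x$.

Let $\Ac$ be a strict unitary fusion category with its canonical spherical structure. We write $f^\dagger$ for the adjoint of a morphism, $\|f\|$ for its $C^*$-norm, and $1$ for identity morphisms. A \emph{real object} is an object $A$ with a unitary $A\to A^\vee$ equal to its own transpose. It has a pairing $\ev:A\otimes A\to\one$ and a copairing $\coev=\ev^\dagger$, and lines labelled by $A$ in planar diagrams need no orientation.

For a morphism $f$ between tensor products of real objects, $f^*$ denotes the transpose (rotation by $\pi$) and $\bar f=(f^\dagger)^*$ the mirror image. We call $f$ \emph{real} if $\bar f=f$. The image of a real orthogonal projection is a real object, and real-valued functions of real self-adjoint endomorphisms are real.

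An \emph{$n$-form} is a morphism $\phi$ from a product of $n$ real objects, its \emph{legs}, to $\one$. We use element notation as shorthand for planar diagrams. For example, the rotation of $\phi$ is $(\rho\phi)(x_1,\dots,x_n)=\phi(x_2,\dots,x_n,x_1)$, and $\rho^n=1$. We write $h_{(i)}\phi$ for $\phi$ with the endomorphism $h$ applied to its $i$th leg.

\begin{defn}
A \emph{channel} is a division of the cyclically ordered legs into two non-empty intervals, the in-coming and the out-going legs. Bending the out-going legs turns $\phi$ into a morphism $\phi^\flat$. The \emph{channel norm} $\|\phi\|$ is the maximum of $\|\phi^\flat\|$ over all channels.
\end{defn}

Forms always carry this norm. It is invariant under rotations and mirror images, and $\|h_{(i)}\phi\|\le\|h\|\,\|\phi\|$.

\begin{lemma}\label{lem:glue}
Glue two forms $\phi,\psi$ along one or more consecutive legs, leaving at least one leg of each free. The result has norm at most $\|\phi\|\,\|\psi\|$.
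\end{lemma}

\begin{proof}
Fix a channel of the glued form. After exchanging $\phi$ and $\psi$ if necessary, $\phi$ has a free in-coming leg and $\psi$ has a free out-going leg. The in-coming legs of $\phi$ are consecutive, since otherwise all free legs of $\psi$ would be in-coming. Likewise the out-going legs of $\psi$ are consecutive. Directing the glued lines from $\phi$ to $\psi$ therefore defines channels of $\phi$ and $\psi$. The morphism to be estimated is $(1\otimes\psi^\flat\otimes1)(1\otimes\phi^\flat\otimes1)$.
\end{proof}

\subsection{The crossing equation}

Let $t$ be a 3-form on $A$ which is \emph{cyclic}, that is, $\rho t=t$. Bending legs gives a product $m:A\otimes A\to A$, written $xy$, and a coproduct $\Delta:A\to A\otimes A$. Put
\begin{equation}
 W(t)=m\Delta\ ,\qquad a(t)(x_1,x_2,x_3,x_4)=t(x_1x_2,x_3,x_4)-t(x_2x_3,x_4,x_1)\ .
\end{equation}
The \emph{crossing equation} is $a(t)=0$. In its various channels it expresses associativity, coassociativity and the Frobenius relations.

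A \emph{vertex} is a real cyclic 3-form. Reality means $\Delta=m^\dagger$, so that $W=W(t)$ is positive and $\|t\|^2=\|W\|$. A vertex is \emph{exact} if $a(t)=0$. In that case $W$ is \emph{central}, that is, $W_{(i)}t$ is independent of $i$. Negative powers of $W$ are always taken on its support. This support is a symmetric Frobenius algebra with unit $W^{-1}m\,\coev$ and invariant pairing $\ev$, and $t$ vanishes on the complement. The \emph{normalised} product $\hat m=W^{-1/2}m$ defines an isomorphic algebra, on which $\hat m\hat m^\dagger=1$.

\begin{thm}\label{thm:crossing}
There is an absolute constant $K$ such that for every vertex $t$ in every unitary fusion category there is an exact vertex $t'$ on the same object with
\begin{equation}\label{eq:crossing}
 \|t-t'\|\le K\,\|a(t)\|^{1/2}\ .
\end{equation}
It can be chosen such that $\|t'\|\le2\|t\|$ and, with $W'=W(t')$,
\begin{equation}\label{eq:weighted}
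 \big\|W'^{1/2}_{(1)}\,W'^{1/2}_{(2)}\,(t-t')\big\|\le K\,\|t\|\,\|a(t)\|\ .
\end{equation}
\end{thm}

The proof is given in Appendix \ref{app}. For Hilbert spaces, the theorem says that a tensor $t_{abc}=t_{bca}=\overline{t_{cba}}$ which nearly satisfies the crossing equation is near the multiplication table of a direct sum of matrix algebras and a zero algebra. The shape of \eqref{eq:crossing} is that of the Kachkovskiy--Safarov bound for the distance to the normal matrices \cite{KS}, which we do not use.

For a real projection $e$ write $t_e=e_{(1)}e_{(2)}e_{(3)}t$. We will need twice that such a compression changes the error only to second order.

\begin{lemma}\label{lem:compress}
If $t$ is a vertex and $\|t-t_e-t_{1-e}\|\le\beta$, then $\|a(t_e)\|\le\|a(t)\|+2\beta^2$.
\end{lemma}

\begin{proof}
Apply $e$ to the four legs of $a(t)$ and insert $e+(1-e)$ on the internal lines. The terms with $e$ give $a(t_e)$. Each of the other two is glued from two copies of $e_{(1)}e_{(2)}(1-e)_{(3)}t$, which has norm at most $\beta$.
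\end{proof}

\section{Approximate solutions to the sewing constraints}

\subsection{Centres and modular invariance}

Let $\Cc$ be a unitary modular tensor category and $\CxC=\Cc_+\boxtimes\Cc_-$, with braiding $c$ and twist $\theta$. For a real object $B$ of $\CxC$ consider the unitary
\[
 \sigma=c_{B,B}(1\otimes\theta_B)\ ,\qquad\text{which satisfies}\qquad \sigma^2=\theta_{B\otimes B}\ ,\quad\sigma^*=\sigma\ .
\]
For a cyclic 3-form $t$ on $B$ and an object $U$ put
\begin{equation}
 P(t)=m\,\sigma\Delta\ ,\qquad G_U(t)=(1_U\otimes m)(c_{B,U}c_{U,B}\otimes1_B)(1_U\otimes\Delta)\ .
\end{equation}
Modular invariance of a commutative symmetric Frobenius algebra is the torus one-point condition of \cite[Def.\,3.1]{KR}. It involves only the product, and it holds for a direct sum if and only if it holds for each summand. We recall three facts about a symmetric Frobenius algebra $B$ in $\CxC$ with $m\Delta=1$.

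\begin{itemize}
\item[(F1)] $P$ is an idempotent. Its image is the left centre, the largest subobject $Z$ such that $m\,c_{B,B}=m$ on $Z\otimes B$. This is a subalgebra containing the unit. If $B$ is commutative, then $\theta_B=1$ \cite[Sect.\,2]{corr}.
\item[(F2)] Let $B$ be commutative and haploid, $\dim\Hom(\one,B)=1$. A right module $(M,r)$ is \emph{local} if $r\,c_{B,M}c_{M,B}=r$. The local modules form a modular category with twists $\theta_M$, dimensions $\dim M/\dim B$ and global dimension $(\Dim\,\Cc/\dim B)^2$ \cite[Thm.\,4.5]{KO}. The morphism $G_U$ is an idempotent endomorphism of the module $U\otimes B$, and its image is local \cite[Lem.\,4.3]{KO}, \cite[Prop.\,4.1]{corr}.
\item[(F3)] A commutative haploid $B$ is modular invariant if and only if $\dim B=\Dim\,\Cc$ \cite[Thm.\,3.4]{KR}.
\end{itemize}

\begin{lemma}\label{lem:centre}
Let $t$ be an exact vertex. Then $\Pi=W^{-1}P(t)$ is a real orthogonal projection onto the left centre, and $\sigma m^\dagger\Pi=m^\dagger\Pi$. The algebra is commutative if and only if $m\sigma=m$.
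\end{lemma}

\begin{proof}
By (F1), $\Pi=\hat m\sigma\hat m^\dagger$ is an idempotent. Its norm is at most 1, so it is self-adjoint, and it is real because $\Pi^*=\Pi$. The partial isometry $u=\hat m^\dagger\Pi$ satisfies $u^\dagger\sigma u=u^\dagger u$. As $\sigma$ is unitary, $\sigma u=u$. The last claim follows.
\end{proof}

The next lemma puts modular invariance into a form which contains no quantum dimensions, and shows that it has a gap.

\begin{lemma}\label{lem:modular}
Let $t$ be an exact vertex on $B$ with $W=1$ and $m\sigma=m$. The following are equivalent.
\begin{itemize}
\item[(i)] $B$ is modular invariant.
\item[(ii)] $(\theta_U-1)G_U=0$ for all simple $U$.
\item[(iii)] $\|(\theta_U-1)G_U\|\le\frac12$ for all simple $U$.
\end{itemize}
\end{lemma}

\begin{proof}
The minimal central projections decompose $B$ into haploid algebras, so assume that $B$ is haploid. If (i) holds, then by (F2) and (F3) every local module is a multiple of $B$ and has trivial twist. A module map $U\otimes B\to M$ is determined by a morphism $U\to M$. Hence $G_U=0$ unless $\theta_U=1$, which is (ii). Clearly (ii) implies (iii).

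Assume (iii). By naturality $\|(\theta_U\otimes1-1)G_U\|\le\frac12$ for every object $U$. Let $(M,r)$ be a simple local module, so that $\theta_M$ is a scalar. Locality and $m\Delta=1$ give $rG_M=r$. Thus $(\theta_M-1)r=r(\theta_M-1)G_M$, whence $|\theta_M-1|\le\frac12$ and $\mathrm{Re}\,\theta_M\ge\frac78$. Let $d_M$ be the dimensions of the simple local modules and $\mathcal D=\sum_Md_M^2$. The Gauss sum identity for modular categories \cite[Sect.\,3.1]{BK} gives
\[
 \sqrt{\mathcal D}=\Big|\sum_Md_M^2\,\theta_M\Big|\ge\tfrac78\,\mathcal D\ ,
\]
so $\mathcal D<2$. The $d_M$ are positive, hence they are Frobenius--Perron dimensions and at least 1. Therefore $\mathcal D=1$, and (i) follows from (F3).
\end{proof}

\subsection{Approximate Cardy algebras}

We use the first definition of a Cardy algebra in \cite{KR}. It is stated in terms of the adjoint $R:\Cc\to\CxC$ of the tensor product functor. The algebra $L=R(\one)=\bigoplus_iU_i^\vee\times U_i$ is given by an exact vertex $t_L$ with $W(t_L)=1$; this is the Longo--Rehren Q-system \cite{LR}. For a Frobenius algebra $A$ in $\Cc$, the algebra $R(A)$ is the tensor product $(A\times\one)\otimes L$ \cite[Sect.\,2.4]{KR}.

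This construction does not need associativity. The inverse braiding makes $(X,Y)\mapsto(X\times\one)\otimes Y$ a unitary tensor functor $\Cc\boxtimes\CxC\to\CxC$. So if $A$ is a real object then so is $R(A)$, and a cyclic 3-form $t$ on $A$ gives a cyclic 3-form $t^L$ on $R(A)$, the image of $t\boxtimes t_L$. It is real if $t$ is. Since $t_L$ is exact and has norm one,
\begin{equation}\label{eq:L}
 \|t^L\|\le\|t\|\ ,\qquad\|a(t^L)\|\le\|a(t)\|\ ,\qquad W(t^L)=W(t)\otimes1_L\ .
\end{equation}
For exact $t$, the left centre of $R(A)$ is the \emph{full centre} $Z(A)$. We recall:
\begin{itemize}
\item[(F4)] The full centre of a special symmetric Frobenius algebra is modular invariant \cite[Thm.\,3.18]{KR}.
\end{itemize}

A \emph{Cardy algebra} \cite[Def.\,3.7]{KR} consists of a symmetric Frobenius algebra $A$ in $\Cc$, a modular invariant commutative symmetric Frobenius algebra $B$ in $\CxC$, and an algebra homomorphism $j:B\to R(A)$. The image of $j$ must lie in the left centre (centre condition), and $jj^*$ must equal the morphism $P$ of $R(A)$ (Cardy condition). By \cite[Sect.\,3.2]{KR} this is equivalent to the definition in \cite{KLR}. A constant factor in the Cardy condition can be absorbed into the coproduct of $B$ without changing the products or $j$ \cite[Rem.\,3.6]{KLR}.

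By \cite[Thm.\,3.8]{KLR}, Cardy algebras on retracts of the state spaces correspond to solutions to the sewing constraints. The two products and $j$ are the correlators of the open three-point disc, the pair of pants and the bulk-boundary disc. We call a Cardy algebra \emph{unitary} if coproducts and counits are the adjoints of products and units, and $j^*=j^\dagger$.

\begin{defn}\label{def:datum}
Let $A\in\Cc$ and $B\in\CxC$ be real objects. A \emph{datum} on $(A,B)$ consists of cyclic 3-forms $t_\op$ on $A$ and $t_\cl$ on $B$, and a morphism $j:B\to R(A)$. It is \emph{reflection positive} if all three are real. Let $n$ and $\mu$ be the products of $t_\op^L$ and $t_\cl$. The \emph{defect} of the datum is the largest of the norms of
\begin{align*}
 &\text{(S1)}\quad a(t_\op) &&\text{boundary crossing,}\\
 &\text{(S2)}\quad a(t_\cl)\ \text{ and }\ \mu\sigma-\mu &&\text{bulk crossing and locality,}\\
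 &\text{(S3)}\quad n(j\otimes j)-j\mu &&\text{bulk-boundary crossing,}\\
 &\text{(S4)}\quad jj^*-P(t^L_\op) &&\text{Cardy condition,}\\
 &\text{(S5)}\quad (\theta_U-1)\,G_U(t_\cl)\ ,\ \ U\text{ simple} &&\text{modular invariance.}
\end{align*}
In (S1)--(S3) we use the channel norm, and in (S4) and (S5) the $C^*$-norm.
\end{defn}

\begin{prop}\label{prop:zero}
A reflection positive datum has defect zero if and only if it is the extension by zero of a unitary Cardy algebra on real subobjects of $A$ and $B$, with invariant pairings $\ev$.
\end{prop}

\begin{proof}
Suppose the defect is zero. By (S1) and (S2) the supports $A_0$ and $B_0$ of $W(t_\op)$ and $W(t_\cl)$ are symmetric Frobenius algebras, and $B_0$ is commutative. Normalising $\mu$ multiplies $G_U$ by $1\otimes W(t_\cl)^{-1}$, so $B_0$ is modular invariant by Lemma \ref{lem:modular}. As $jj^\dagger=P(t_\op^L)$, the image of $j$ is $Z(A_0)$. This gives the centre condition. By (S3), $j$ is a multiplicative map onto the unital algebra $Z(A_0)$. It therefore vanishes on the complement of $B_0$ and preserves the unit. The converse follows from Lemmas \ref{lem:centre} and \ref{lem:modular}.
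\end{proof}

\begin{thm}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $\Cc$ be a unitary modular tensor category, and let $(t_\op,t_\cl,j)$ be a reflection positive datum on $(A,B)$ with $\|t_\op\|\le1$ and defect $\eps\le1$. Then there is a reflection positive datum $(t^\circ_\op,t^\circ_\cl,j^\circ)$ on $(A,B)$ of defect zero such that
\begin{equation}
 \|t_\op-t^\circ_\op\|\ ,\ \ \|t_\cl-t^\circ_\cl\|\ ,\ \ \|j-j^\circ\|\ \le\ K\sqrt\eps\ .
\end{equation}
In particular, $t^\circ_\op$, $t^\circ_\cl$ and $j^\circ$ are the structure constants of a solution to the sewing constraints in all genera.
\end{thm}

\begin{cor}\label{cor:unique}
For every $0<w\le1$ there is $\delta>0$, depending only on $w$, such that the following holds. In Theorem \ref{thm:main} suppose that $w\le W(t_\op)\le1$, $w\le W(t_\cl)\le1$ and $K\sqrt\eps\le\delta$.
\begin{itemize}
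\item[(i)] The resulting Cardy algebra is supported on all of $A$ and $B$. In particular $\theta_B=1$, and the multiplicities of the simple objects in $B$ form an exact modular invariant.
\item[(ii)] Any two reflection positive data of defect zero within distance $\delta$ of the given datum are related by algebra isomorphisms of the open and closed sectors which intertwine the maps $j$.
\end{itemize}
\end{cor}

Both statements are proved in Section \ref{sec:proof}.

\begin{rema}
(i) The rescaling $(t_\op,t_\cl,j)\mapsto(\lambda t_\op,\lambda^2t_\cl,\lambda j)$, $\lambda>0$, preserves data of defect zero. The condition $\|t_\op\|\le1$ only fixes the scale on which errors are measured. Because of this rescaling, the isomorphisms in Corollary \ref{cor:unique} cannot be required to preserve the pairings.
\\[.3em]
(ii) The centre condition is not among the hypotheses, and the units are not among the data. As in \cite{KLR}, the closed vacuum may be degenerate, and the Cardy algebra may live on proper retracts. Here the retracts have to be found, although $W(t_\op)$ and $W(t_\cl)$ need not have a gap in their spectrum.
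\\[.3em]
(iii) Unitary Cardy algebras are semisimple. Data near a non-semisimple Cardy algebra are covered only by Theorem \ref{thm:general}.
\end{rema}

\subsection{Examples: sharpness of Theorem \ref{thm:main}}\label{sec:examples}

\emph{The exponent.} Let $\Cc=\Vect$, $A=\Cb$, $B=0$ and $t_\op=s$ with $0<s\le1$. Only (S4) fails, and the defect is $s^2$. The only datum of defect zero on these objects is zero, at distance $s$. Enlarging $A$ and $B$ by null states does not help. Indeed, (S4) forces $\|j^\circ\|=\|t^\circ_\op\|$ for reflection positive data, so the distance stays at least $s/2$.

\medskip\noindent
\emph{Reflection positivity.} Let $\Cc$ be the category of $SU(2)$ at level $k\ge2$ and $V$ the object of spin 1. It is real, and $\theta_V=e^{4\pi i/(k+2)}$. On $X=(\one\oplus V)\times\one$ let $\tau$ be the cyclic 3-form which equals $\ev$ when two legs lie in $V$ and one in $\one$, and vanishes otherwise. Put
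\[
 A=0\ ,\qquad B=X\otimes\Cb^2\ ,\qquad t_\cl=\tau\otimes z^{\otimes3}\ ,\qquad z=(1,i)/\sqrt2\ .
\]
A line joining two copies of $t_\cl$ carries the factor $z\cdot z=0$, so $a(t_\cl)$ and all $G_U$ vanish. The morphism $\mu\sigma-\mu$ is non-zero only on $\one\otimes V$, where it is $(\theta_V-1)\mu$. So the defect is $O(1/k)$, while $\|t_\cl\|$ is bounded. The closed sector of any Cardy algebra has trivial twist, so its structure constants vanish on $V\times\one$. The distance to every solution to the sewing constraints is therefore at least 1, for all $k$.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:unique}}\label{sec:proof}

We may assume $\eps>0$. We correct $t_\op$ first and then $j$. The closed sector then splits into a part which is identified with the full centre, and a part which does not couple to the boundary. Estimates for morphisms with three or four legs are meant in the channel norm.

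\subsection{The open sector}

Let $t'$ be the exact vertex which Theorem \ref{thm:crossing} assigns to $t_\op$. Write $E=R(A)$, and let $n'$, $W'$, $P'$ and $\Pi=W'^{-1}P'$ belong to the exact vertex $t'^L$ on $E$. Put $g=n-n'$ and $\hat n=W'^{-1/2}n'$. By \eqref{eq:L} we have $\|W'\|\le4$ and
\begin{equation}\label{eq:g}
 g=O(\sqrt\eps)\ ,\qquad g\,(W'^{1/2}\otimes W'^{1/2})=O(\eps)\ .
\end{equation}
By (S4), $jj^\dagger=n\sigma n^\dagger+O(\eps)$ and $\|j\|\le\sqrt2$. Replacing $n$ by $n'$ in this equation would cost $O(\sqrt\eps)$, and would locate $j$ only up to $\eps^{1/4}$. The next two lemmas avoid this loss.

\subsection{The Cardy condition}

\begin{lemma}\label{lem:offcentre}
$(1-\Pi)j=O(\sqrt\eps)$.
\end{lemma}

\begin{proof}
Put $\Xi=n'\sigma g^\dagger$. Since $\sigma^{-1}=\sigma\,\theta_{E\otimes E}^{-1}$ and the twist is natural, $g\sigma n'^\dagger=\theta_E\,\Xi^\dagger$. Thus
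\begin{equation}\label{eq:expand}
 jj^\dagger=P'+\Xi+\theta_E\,\Xi^\dagger+O(\eps)\ .
\end{equation}
In this proof $xy$ denotes the product $n'$. The associator of $n=n'+g$ is $O(\eps)$, and so is its part quadratic in $g$. Hence the same holds for its linear part
\[
 b(x,y,z)=g(x,y)z+g(xy,z)-x\,g(y,z)-g(x,yz)\ .
\]
Let $p$ be the support projection of $W'$, and put $\phi=b\,(1\otimes n'^\dagger W'^{-1}):E\otimes E\to E$. Associativity and the Frobenius relations for $n'$ give
\begin{equation}\label{eq:phi}
 \phi(x,z)=k(x)z+h(xz)-x\,h(z)-g(x,pz)\ ,
\end{equation}
where $k=n'(g\otimes W'^{-1})(1\otimes\coev)$ and $h=g\,n'^\dagger W'^{-1}$. The morphism $h$ is real, so $h^*=h^\dagger$.

Apply the operation $\phi\mapsto n'\sigma(\phi\otimes1)(1\otimes\coev)$ to \eqref{eq:phi}. The left side becomes the composite of a channel $E\to E^{\otimes3}$ of $b$, a unitary, and the contraction $W'^{-1}n'(n'\otimes1)$. It is therefore $O(\eps)$. The right side becomes
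\[
 P'k+\Upsilon-\Xi\ ,\qquad \Upsilon=n'\sigma\,(h\otimes1-1\otimes h^\dagger)\,n'^\dagger\ .
\]
As $\sigma$ exchanges the two tensor factors,
\[
 \Upsilon^\dagger=n'\sigma^{-1}(1\otimes h^\dagger-h\otimes1)\,n'^\dagger=-\theta_E^{-1}\,\Upsilon\ .
\]
So $\Upsilon$ cancels in \eqref{eq:expand}, leaving $jj^\dagger=P'+P'k+\theta_Ek^\dagger P'+O(\eps)$. It follows that $(1-\Pi)jj^\dagger(1-\Pi)=O(\eps)$.
\end{proof}

Let $M$ be a large absolute constant, to be fixed in the next proof. Let $t^\circ_\op$ be the restriction of $t'$ to the spectral subobject $W(t')\ge M\eps$. It is exact, and $t_\op-t_\op^\circ=O(\sqrt\eps)$. Let $Z\subset E$ be its full centre and $Q\le\Pi$ the projection onto $Z$. Let $D$ be the restriction of $W'^{1/2}$ to $Z$, so that $\sqrt{M\eps}\le D\le2$.

\begin{lemma}\label{lem:j}
For suitable $M$ there is a factorisation $Qj=XSv$ into real morphisms, where $v:B\to Z$ satisfies $vv^\dagger=1$, the morphisms $X,S\in\End(Z)$ are invertible, $\frac12\le S\le2$, and
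\begin{equation}\label{eq:XS}
\begin{aligned}
 X^{-1}&=O(\eps^{-1/2})\ , & X-D&=O(\sqrt\eps)\ ,\\
 (X-D)D^2&=O(\eps)\ , & (S-1)D&=O(\sqrt\eps)\ .
\end{aligned}
\end{equation}
The morphism $j^\circ=Dv$ satisfies $j^\circ j^{\circ\dagger}=P(t_\op^{\circ L})$ and $j-j^\circ=O(\sqrt\eps)$.
\end{lemma}

\begin{proof}
Until $M$ is fixed, the constants do not depend on it. By Lemma \ref{lem:centre}, $(\sigma-1)n'^\dagger Q=0$ and $Qn'(\sigma-1)=0$. So $Qn(\sigma-1)n^\dagger Q=Qg(\sigma-1)g^\dagger Q=O(\eps)$, and
\[
 Qjj^\dagger Q=Qnn^\dagger Q+O(\eps)\ .
\]
The morphism $u=n'^\dagger D^{-1}:Z\to E\otimes E$ is an isometry, and $Qn'=Du^\dagger$. Put $X=Qnu=D+Qgu$. Since $uD^2=(W'^{1/2}\otimes W'^{1/2})u$, the two estimates for $X-D$ follow from \eqref{eq:g}. Moreover $Qnn^\dagger Q-XX^\dagger=Qg(1-uu^\dagger)g^\dagger Q$, so
\begin{equation}\label{eq:gram}
 Qjj^\dagger Q=XX^\dagger+O(\eps)\ .
\end{equation}
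For large $M$, $X$ is invertible and $\|X^{-1}\|\le2(M\eps)^{-1/2}$. Define $S\ge0$ by
\[
 S^2=X^{-1}Qjj^\dagger Q\,(X^{-1})^\dagger\ .
\]
Then $S^2=1+O(1/M)$. Fix $M$ such that $\frac12\le S\le2$, and put $v=S^{-1}X^{-1}Qj$. Then $vv^\dagger=1$, and $X$, $S$, $v$ are real by construction.

By \eqref{eq:gram}, $X(S^2-1)=O(\sqrt\eps)$. Multiplying by $(S+1)^{-1}$ on the right gives $X(S-1)=O(\sqrt\eps)$, and hence $D(S-1)=O(\sqrt\eps)$. Taking adjoints completes \eqref{eq:XS}. We also obtain $Qj=Dv+O(\sqrt\eps)$, and $j^\circ j^{\circ\dagger}=D^2Q=P(t_\op^{\circ L})$.

Finally $W'\le M\eps$ on the image of $\Pi-Q$. So $(\Pi-Q)n=O(\sqrt\eps)$, and (S4) gives $(\Pi-Q)j=O(\sqrt\eps)$. Together with Lemma \ref{lem:offcentre} this shows $j=Qj+O(\sqrt\eps)$.
\end{proof}

\subsection{Closed states which couple to the boundary}

Define a product on $B$ by
\[
 \mu_1=v^\dagger D^2\,Q\hat n\,(v\otimes v)\ .
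\]
Since $Z$ is a subalgebra, $D$ is central and $v$ is real, $\mu_1$ belongs to an exact vertex $t_1$, supported on the real projection $e=v^\dagger v$. We have $j^\circ\mu_1=n'(j^\circ\otimes j^\circ)$. So $j^\circ$ identifies the algebra of $t_1$ with the full centre $Z$. This algebra is commutative, and it is modular invariant by (F4).

\begin{lemma}\label{lem:coupled}
With $f=1-e$ we have $t_\cl=t_1+(t_\cl)_f+O(\sqrt\eps)$.
\end{lemma}

\begin{proof}
By \eqref{eq:g} and Lemma \ref{lem:j}, $g(j\otimes j)=g(j^\circ\otimes j^\circ)+O(\eps)=O(\eps)$. So (S3) gives
\[
 XS\,v\mu=Qj\mu=D\,Q\hat n(j\otimes j)+O(\eps)\ .
\]
By \eqref{eq:XS}, $X^{-1}D=1-X^{-1}(X-D)$ is bounded. Also $\|\hat n\|\le1$. Therefore
\[
 v\mu=S^{-1}X^{-1}D\,Q\hat n(j^\circ\otimes j^\circ)+O(\sqrt\eps)
     =S^{-1}X^{-1}D^3\,Q\hat n(v\otimes v)+O(\sqrt\eps)\ .
\]
Again by \eqref{eq:XS}, $X^{-1}D^3=D^2-X^{-1}(X-D)D^2=D^2+O(\sqrt\eps)$ and $S^{-1}D^2=D^2+O(\sqrt\eps)$. Hence $e\mu=\mu_1+O(\sqrt\eps)$.

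We have only applied morphisms to single legs, so this holds in the channel norm. By cyclicity $e_{(i)}t_\cl=t_1+O(\sqrt\eps)$ for $i=1,2,3$. Now use $f_{(1)}t_1=0$ and
\[
 t_\cl-(t_\cl)_f=\big(e_{(1)}+f_{(1)}e_{(2)}+f_{(1)}f_{(2)}e_{(3)}\big)\,t_\cl\ .\qedhere
\]
\end{proof}

\subsection{The remaining closed states}

Write $t_f=(t_\cl)_f$ and let $\mu_f$ be its product. By Lemmas \ref{lem:coupled} and \ref{lem:compress}, $a(t_f)=O(\eps)$. By naturality of $\sigma$, $\mu_f\sigma-\mu_f=O(\eps)$. Put $\kappa=f\mu(1-f\otimes f)=O(\sqrt\eps)$. The projection $1_U\otimes f\otimes f$ commutes with $c_{B,U}c_{U,B}\otimes1$, so
\[
 (1\otimes f)\,G_U(t_\cl)\,(1\otimes f)-G_U(t_f)=(1\otimes\kappa)(c_{B,U}c_{U,B}\otimes1)(1\otimes\kappa^\dagger)=O(\eps)\ .
\]
Thus $(\theta_U-1)G_U(t_f)=O(\eps)$.

Theorem \ref{thm:crossing} gives an exact vertex $t''=t_f+O(\sqrt\eps)$ on the image of $f$. Let $\mu''$ be its product and $W''=W(t'')$. Let $q$ be the spectral projection of $W''$ for $[M'\eps,\infty)$, where $M'\ge1$. Put
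\[
 \nu=W''^{-1/2}q\,\mu_f\ ,\qquad \nu_0=W''^{-1/2}q\,\mu''\ .
\]
Then $\nu_0$ is the normalised product of the exact vertex $t_2=t''_q$. With constants independent of $M'$,
\begin{gather*}
 \nu-\nu_0=O(M'^{-1/2})\ ,\qquad \nu\sigma-\nu=O(M'^{-1/2})\ ,\\
 (\theta_U-1)(1\otimes\nu)(c_{B,U}c_{U,B}\otimes1)(1\otimes\nu^\dagger)=O(1/M')\ .
\end{gather*}
We can therefore fix $M'$ so large that $\|\nu_0\sigma\nu_0^\dagger-q\|<1$ and that $\nu_0$ satisfies condition (iii) of Lemma \ref{lem:modular}. By Lemma \ref{lem:centre}, $\nu_0\sigma\nu_0^\dagger$ is a subprojection of $q$, so it equals $q$ and the algebra of $t_2$ is commutative. By Lemma \ref{lem:modular} it is modular invariant. Also $t_2=t_f+O(\sqrt\eps)$, because $\|t''-t_2\|\le\sqrt{M'\eps}$.

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $t^\circ_\op$ and $j^\circ$ as above, and $t^\circ_\cl=t_1+t_2$. All three are real and within $O(\sqrt\eps)$ of the given data. The vertices $t_1$ and $t_2$ have orthogonal supports, and both define commutative modular invariant algebras. So the expressions (S1), (S2) and (S5) vanish. The expression (S3) vanishes because $j^\circ f=0$ and $j^\circ\mu_1=n'(j^\circ\otimes j^\circ)$, and (S4) vanishes by Lemma \ref{lem:j}.

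Every object of $\CxC$ is a retract of some $B_l\times B_r$. So the last statement follows from Proposition \ref{prop:zero} and \cite[Thm.\,3.8]{KLR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
If $\delta\le\sqrt w/2$, every vertex within $\delta$ of $t_\op$ or $t_\cl$ has $W\ge w/4$. This proves (i).

For (ii), let $s_0,s_1$ be exact vertices within $\delta$ of $t_\op$, and put $s_\lambda=(1-\lambda)s_0+\lambda s_1$. Then $a(s_\lambda)=-\lambda(1-\lambda)a(s_1-s_0)=O(\delta^2)$. For small $\delta$, Lemma \ref{lem:iterate}(ii) applies to $s_\lambda/2$. It gives a continuous path of exact vertices with invertible $W$ from $s_0$ to $s_1$.

The algebras on this path are separable, so every Hochschild 2-cocycle is a coboundary. The $\mathrm{Aut}(A)$-orbit of each of them thus has the same tangent space as the scheme of associative products on $A$, and is open in it. (This is the usual rigidity argument, cf.\ \cite{Ge}.) Hence the isomorphism class is constant along the path. The same reasoning applies to the closed sector.

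Finally, for a datum of defect zero the algebra $B$ is the direct sum of $Z(A)$ and the kernel of $j$, and $j$ is the projection. Decompositions into simple algebras are unique. So the algebras $A$ and $B$ determine the triple $(A,B,j)$ up to isomorphism.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:crossing}}\label{app}

We first construct a step which nearly squares the error (Lemma \ref{lem:step}). Iterating it gives stability with a poor exponent (Lemma \ref{lem:iterate}). That is enough to split off the part of a vertex where $W$ is large, at a cost linear in the error (Lemma \ref{lem:split}). The theorem follows by induction over scales.

For a vertex $t$ and $x\in\End(A)$ put $[x,t]=\max_{i,k}\|x_{(i)}t-x_{(k)}t\|$. For a function $h(\lambda)=\mathrm{const}+\int\hat h(\xi)e^{i\xi\lambda}d\xi$ put $|h|=\int|\xi\,\hat h(\xi)|\,d\xi$.

\begin{lemma}\label{lem:comm}
(i) With $b=a(t)(\Delta\otimes1\otimes1)$ we have $W_{(1)}t-W_{(2)}t=b-\rho b$. In particular $[W,t]\le2\|t\|\,\|a(t)\|$.
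\\[.3em]
(ii) For self-adjoint $x,y$ and any form $\phi$,
\[
 \|h(x)_{(i)}\phi-h(x)_{(k)}\phi\|\le|h|\,\|x_{(i)}\phi-x_{(k)}\phi\|\ ,\qquad\|h(x)-h(y)\|\le|h|\,\|x-y\|\ .
\]
\end{lemma}

\begin{proof}
(i) The form $W_{(1)}t-b$ is a triangle of three copies of $t$, so it is invariant under $\rho$.

(ii) It suffices to treat $h(\lambda)=e^{i\xi\lambda}$, with the constant $|\xi|$. Unitaries act isometrically on each leg. Differentiate $(e^{i\tau x})_{(i)}(e^{i(\xi-\tau)x})_{(k)}\phi$ and $e^{i\tau x}e^{i(\xi-\tau)y}$ with respect to $\tau$, and integrate from $0$ to $\xi$.
\end{proof}

\begin{lemma}\label{lem:step}
There are absolute constants $K,N\ge1$ with the following property. Let $0<w\le1$, and let $t$ be a vertex with $\|t\|\le2$ and $\eps=\|a(t)\|\le1$. Then there is a vertex $t^+$, depending continuously on $t$, such that
\[
 \|a(t^+)\|\le Kw^{-N}\eps^2\ ,\qquad\|t^+-t\|\le Kw^{-N}\eps+K\sqrt w\ .
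\]
If $W\ge4w$ and $Kw^{-N}\eps\le w$, the term $K\sqrt w$ can be omitted.
\end{lemma}

\begin{proof}
Write $O_k$ for a term of norm at most $Kw^{-N}\eps^k$, where $K$ and $N$ may increase finitely many times. Every error term below is assembled by successive gluings as in Lemma \ref{lem:glue}. So a term with two factors of size $O_1$ is $O_2$.

\medskip\noindent
\emph{1) Localisation.} Choose smooth real functions $\chi$, $f$, $y$, constant outside a compact set, as follows. The functions $\chi$ and $f$ are rescalings of fixed functions with values in $[0,1]$. We require $\chi=0$ on $[0,w]$ and $\chi=1$ on $[2w,\infty)$, $f=0$ on $[0,2w]$ and $f=1$ on $[3w,\infty)$, and $y(\lambda)=1/\lambda$ on $[w,4]$. This can be done so that $y$ and the fixed powers of $\chi$ and $f$ have $|\cdot|\le Kw^{-N}$. By Lemma \ref{lem:comm}, any of these functions of $W$ can be moved from one leg of $t$ to another with an error $O_1$.

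Put $\tilde\Delta=\Delta\,y(W)$ and write $\tilde\Delta x=x'\otimes x''$. Then $m$ and $\tilde\Delta$ satisfy associativity, coassociativity and the Frobenius relations up to $O_1$, and $m\tilde\Delta\,\chi(W)=\chi(W)$. Define operations on forms by
\[
 (d\phi)(x_1,x_2,x_3,\dots)=\phi(x_1x_2,x_3,\dots)\ ,\qquad(s\phi)(x_1,x_2,\dots)=\phi(x_1',x_1'',x_2,\dots)\ .
\]
For forms of size $O_1$ write $\phi\sim\psi$ if $\phi-\psi$ becomes $O_2$ when $\chi(W)^k$ is applied to all its legs, for some absolute constant $k$. This relation is preserved by rotations and mirror images. It is also preserved by $d$ and $s$, because powers of $\chi(W)$ can be moved from the new legs through the attached vertex to the old legs. Finally $sd\phi\sim\phi$.

\medskip\noindent
\emph{2) A Laplacian.} We work with the cyclic complex of Connes \cite{Co}. Call an $n$-form a \emph{cochain} if $\rho\phi=(-1)^{n-1}\phi$. On $n$-forms put $\Sigma=\sum_{k=0}^{n-1}((-1)^{n-1}\rho)^k$, and define
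\[
 \delta=\Sigma d\ ,\qquad\partial=\Sigma s\ .
\]
The form $a=a(t)$ is a cochain, and for a cyclic 3-form $\gamma$,
\begin{equation}\label{eq:newton}
 a(t-\gamma)=a-\delta\gamma+a(\gamma)\ .
\end{equation}
We have $\delta a=0$, because the two terms of $da=t(x_1x_2,x_3,x_4x_5)-t(x_3x_4,x_5,x_1x_2)$ are rotations of each other. The same cancellation gives
\[
 \delta\delta\gamma=\Sigma\,\gamma\big((x_1x_2)x_3-x_1(x_2x_3),x_4,x_5\big)\ ,
\]
which is $O_2$ if $\gamma=O_1$.

On 4-forms let $p=ds$ and $p_k=\rho^kp\rho^{-k}$ for $0\le k\le3$. Thus $p_k$ applies $\tilde\Delta m$ to two adjacent legs. On forms of size $O_1$ the $p_k$ are commuting idempotents modulo $\sim$. Indeed, $p^2\sim p$ since $sd\sim1$. The operations $p_k$ and $p_{k+2}$ act on different legs. Both $p_kp_{k+1}$ and $p_{k+1}p_k$ apply $(\tilde\Delta\otimes1)\tilde\Delta\,m(m\otimes1)+O_1$ to three adjacent legs.

Let $\phi=O_1$ be a cochain with four legs. We claim that
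\begin{equation}\label{eq:laplace}
 (\delta\partial+\partial\delta)\phi\sim\Lambda\phi\ ,\qquad\Lambda=\sum_{k=0}^3(1-p_k)\ .
\end{equation}
Put $\alpha=(s\phi)(x_1,x_2x_3,x_4)$ and $\beta=(s\phi)(x_1,x_2,x_3x_4)$. Using $\rho\phi=-\phi$ and the Frobenius relations we find, term by term,
\begin{align*}
 s\delta\phi&=\phi(x_1'x_1'',x_2,x_3,x_4)+\phi(x_1''x_2,x_3,x_4,x_1')+\phi(x_2x_3,x_4,x_1',x_1'')\\
 &\qquad+\phi(x_3x_4,x_1',x_1'',x_2)+\phi(x_4x_1',x_1'',x_2,x_3)\\
 &\sim\phi-p\phi+\alpha-\beta+\rho^{-1}p\phi\ ,\\
 d\partial\phi&=p\phi+\rho^2\beta+\rho^{-1}\alpha\ .
\end{align*}
Add these and apply $\Sigma$, using $\Sigma\rho=-\Sigma$. The result is $4\phi-\Sigma p\phi=\Lambda\phi$, which proves \eqref{eq:laplace}.

\medskip\noindent
\emph{3) The correction.} The form $\psi=p_0p_1p_2p_3\,a$ satisfies $\rho\psi\sim-\psi$ and $\psi\sim p\psi$. The second relation and associativity give $d\psi\sim\psi(x_1,x_2x_3,x_4,x_5)$. Hence
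\[
 \rho\,d\psi=\psi(x_2x_3,x_4,x_5,x_1)\sim-\psi(x_1,x_2x_3,x_4,x_5)\sim-d\psi\ .
\]
Since $\rho^5=1$, we get $d\psi\sim0$, and so $\psi\sim sd\psi\sim0$.

Define a polynomial $q$ by $1-\lambda q(\lambda)=\prod_{k=1}^4(1-\lambda/k)$. For commuting idempotents one has $1-\Lambda q(\Lambda)=p_0p_1p_2p_3$. Therefore $a\sim\Lambda q(\Lambda)a$. From \eqref{eq:laplace}, $\delta a=0$ and $\delta\delta\sim0$ we get $\Lambda^ka\sim(\delta\partial)^ka$ for $k\le4$. Thus
\[
 a\sim\delta\gamma\ ,\qquad\gamma=\partial\,q(\delta\partial)\,a=O_1\ .
\]
The form $\gamma$ is cyclic. The form $a$ is real, and by \eqref{eq:newton} the map $\delta$ on cyclic 3-forms commutes with mirror images. So we may replace $\gamma$ by $\frac12(\gamma+\bar\gamma)$. Then $\tilde t=t-\gamma$ is a vertex, and $a(\tilde t)\sim0$ by \eqref{eq:newton}.

\medskip\noindent
\emph{4) The cut-off.} Let $\tilde W=W(\tilde t)=W+O_1$. By Lemma \ref{lem:comm}(ii), $\chi(\tilde W)=\chi(W)+O_1$, so $\sim$ may equally be defined using $\tilde W$. Put $\Phi=f(\tilde W)$ and
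\[
 t^+=\Phi_{(1)}\Phi_{(2)}\Phi_{(3)}\,\tilde t\ .
\]
Lemma \ref{lem:comm}(i) and $a(\tilde t)\sim0$ give $\tilde W_{(i)}\tilde t\sim\tilde W_{(k)}\tilde t$. Apply Lemma \ref{lem:comm}(ii) to the form obtained from $\tilde t$ by putting a power of $\chi(\tilde W)$ on all legs. This gives $\Phi^2_{(i)}\tilde t\sim\Phi^2_{(k)}\tilde t$.

Let $a'$ be obtained from $a(\tilde t)$ by inserting $\Phi^2$ on the internal line of both terms. By the last relation $a'\sim\Phi^2_{(3)}a(\tilde t)\sim0$. Now $a(t^+)$ is $a'$ with $\Phi$ on all four legs, and $\chi(\tilde W)\Phi=\Phi$. Hence $a(t^+)=O_2$.

It remains to estimate $\|t^+-\tilde t\|\le3\|(1-\Phi)_{(1)}\tilde t\|$. In any channel we can move $1-\Phi$ to the leg which stands alone, with an error $O_1$. The resulting morphism has norm $\|(1-\Phi)\tilde W(1-\Phi)\|^{1/2}\le\sqrt{3w}$. Under the hypotheses of the last claim, $\tilde W\ge3w$ and $\Phi=1$.
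\end{proof}

\begin{lemma}\label{lem:iterate}
Let $t$ be a vertex with $\|t\|\le1$ and $\eps=\|a(t)\|$.
\\[.3em]
(i) If $\eps$ is below an absolute constant, there is an exact vertex within $O(\eps^{1/(8N)})$ of $t$.
\\[.3em]
(ii) For $0<w\le1$ there are $\eps_w,K_w>0$, depending only on $w$, such that if $W\ge w$ and $\eps\le\eps_w$, then there is an exact vertex $t'$ with $\|t-t'\|\le K_w\eps$ and $W(t')\ge w/2$. It depends continuously on $t$.
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{lem:step} repeatedly, with the parameter $\eps_k^{1/(4N)}$ when the current error is $\eps_k>0$. Then $\eps_{k+1}\le K\eps_k^{7/4}\le\eps_k^{3/2}$, and the vertex moves by $O(\eps_k^{1/(8N)})$. These distances sum to $O(\eps^{1/(8N)})$. So the norms stay below 2, and the vertices converge to an exact one.

(ii) Iterate with the fixed parameter $w/8$ and use the last claim of Lemma \ref{lem:step}. If $\eps_w$ is small, the error is at least halved in each step, the total displacement is at most $K_w\eps$, and $W\ge w/2$ throughout. The limit is a uniform limit of continuous functions of $t$.
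\end{proof}

\begin{lemma}\label{lem:split}
There are absolute constants $\eps_0,K>0$ with the following property. Let $t$ be a vertex with $\|t\|\le1$ and $\eps=\|a(t)\|\le\eps_0$. Then there are a real projection $e$ and an exact vertex $u$ supported on $e$ such that
\[
 \|t-u-t_{1-e}\|\le K\eps\ ,\quad\|u\|\le2\ ,\quad\|t_{1-e}\|\le\tfrac12\ ,\quad\|a(t_{1-e})\|\le\eps+K\eps^2\ .
\]
\end{lemma}

\begin{proof}
Let $\zeta>0$ be a small absolute constant. For $\eps_0\le\zeta$ small enough, Lemma \ref{lem:iterate}(i) gives an exact vertex $t^0$ within $\zeta$ of $t$. Let $e^0$ be the spectral projection of $W^0=W(t^0)$ for $[\frac18,\infty)$. It is real, and central for $t^0$. We improve it by averaging with the product $m$ of $t$. With $m_3=m(m\otimes1)$ put
\[
 \Gamma_0=m_3\,(1\otimes e^0\otimes1)\,m_3^\dagger\ ,\qquad\Gamma=\tfrac12(\Gamma_0+\bar\Gamma_0)=\Gamma_0+O(\eps)\ .
\]
We have $m_3^\dagger m=(1\otimes1\otimes m)(m_3^\dagger\otimes1)+O(\eps)$ and $m_3(1\otimes1\otimes m)=m(m_3\otimes1)+O(\eps)$. Hence $\Gamma m=m(\Gamma\otimes1)+O(\eps)$. The mirror image of this is $\Gamma m=m(1\otimes\Gamma)+O(\eps)$. As $\Gamma$ is real and self-adjoint, all differences $\Gamma_{(i)}t-\Gamma_{(k)}t$ are $O(\eps)$ in one channel. By cyclicity of $t$ they are so in every channel. Thus $[\Gamma,t]=O(\eps)$.

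On the other hand, replacing $t$ by $t^0$ shows $\Gamma=(W^0)^2e^0+O(\zeta)$. The spectrum of $\Gamma$ is therefore within $O(\zeta)$ of $\{0\}\cup[\frac1{64},\infty)$. Fix a smooth real function $h$ with $h(\lambda)=0$ for $|\lambda|\le\frac1{256}$ and $h(\lambda)=1$ for $|\lambda|\ge\frac1{128}$. For small $\zeta$, $e=h(\Gamma)$ is a real projection. Lemma \ref{lem:comm}(ii) gives $e=e^0+O(\zeta)$ and $[e,t]=O(\eps)$.

It follows that $t=t_e+t_{1-e}+O(\eps)$. By Lemma \ref{lem:compress} both compressions have error at most $\eps+O(\eps^2)$. They are within $O(\zeta)$ of the two summands of $t^0$. So for small $\zeta$ we have $\|t_{1-e}\|\le\frac12$, and $W(t_e)\ge\frac1{16}$ on the image of $e$. Lemma \ref{lem:iterate}(ii), applied to $t_e$, gives $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crossing}]
Assume $\eps=\|a(t)\|>0$. Put $r_k=2^{-k}\|t\|$ and $M=\max(2/\eps_0,6K)$, with the constants of Lemma \ref{lem:split}. Let $l\ge0$ be minimal with $r_l^2<M\eps$. We construct real subobjects $A=A_0\supset\dots\supset A_l$ and vertices $t_k$ on $A_k$, with $t_0=t$, such that
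\[
 \|t_k\|\le r_k\ ,\qquad\eps_k:=\|a(t_k)\|\le2\eps\ .
\]
For $k<l$, Lemma \ref{lem:split} applies to $t_k/r_k$. It gives $t_k=u_k+t_{k+1}+\gamma_k$, where $u_k$ is exact and supported on the complement of $A_{k+1}$ in $A_k$, the form $\gamma_k$ is supported on $A_k$, and
\[
 \|u_k\|\le2r_k\ ,\qquad\|\gamma_k\|\le2K\eps/r_k\ ,\qquad\eps_{k+1}\le\eps_k+4K\eps^2/r_k^2\ .
\]
Since $\sum_{k<l}r_k^{-2}\le4/(3M\eps)$, the bound $\eps_{k+1}\le2\eps$ persists.

The vertex $t'=\sum_{k<l}u_k$ is an orthogonal direct sum of exact vertices. So it is exact, and $\|t'\|\le2\|t\|$. We have $t-t'=t_l+\sum_{k<l}\gamma_k$, and hence
\[
 \|t-t'\|\le\sqrt{M\eps}+\frac{4K\eps}{\sqrt{M\eps}}\ ,
\]
which is \eqref{eq:crossing}. Finally, $W'$ preserves each $A_k$, is at most $4r_k^2$ on $A_k$, and vanishes on $A_l$. So the left side of \eqref{eq:weighted} is at most $\sum_{k<l}4r_k^2\cdot2K\eps/r_k\le16K\|t\|\,\eps$.
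\end{proof}

\begin{thebibliography}{FrFRS}\small

\bibitem[BK]{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, AMS, 2001.

\bibitem[BBJ+]{BdB} A.~Belin, J.~de Boer, D.L.~Jafferis, P.~Nayak and J.~Sonner, \emph{Approximate CFTs and random tensor models}, arXiv:2308.03829.

\bibitem[Co]{Co} A.~Connes, \emph{Non-commutative differential geometry}, Publ.\ Math.\ IH\'ES {\bf 62} (1985) 41--144.

\bibitem[FjFRS]{unique} J.~Fjelstad, J.~Fuchs, I.~Runkel and C.~Schweigert, \emph{Uniqueness of open/closed rational CFT with given algebra of open states}, Adv.\ Theor.\ Math.\ Phys.\ {\bf 12} (2008) 1283--1375, arXiv:hep-th/0612306.

\bibitem[FrFRS]{corr} J.~Fr\"ohlich, J.~Fuchs, I.~Runkel and C.~Schweigert, \emph{Correspondences of ribbon categories}, Adv.\ Math.\ {\bf 199} (2006) 192--329, arXiv:math/0309465.

\bibitem[FS]{FS} J.~Fuchs and C.~Schweigert, \emph{Consistent systems of correlators in non-semisimple conformal field theory}, Adv.\ Math.\ {\bf 307} (2017) 598--639, arXiv:1604.01143.

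\bibitem[Ge]{Ge} M.~Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann.\ of Math.\ {\bf 79} (1964) 59--103.

\bibitem[GR]{GR} H.~Grauert and R.~Remmert, \emph{Theory of Stein spaces}, Springer, 1979.

\bibitem[HR]{HR} A.~Hofer and I.~Runkel, \emph{Non-semisimple CFT/TFT correspondence I: General setup}, arXiv:2511.21231.

\bibitem[Jo]{Jo} B.E.~Johnson, \emph{Perturbations of Banach algebras}, Proc.\ London Math.\ Soc.\ {\bf 34} (1977) 439--458.

\bibitem[KS]{KS} I.~Kachkovskiy and Y.~Safarov, \emph{Distance to normal elements in $C^*$-algebras of real rank zero}, J.\ Amer.\ Math.\ Soc.\ {\bf 29} (2016) 61--80.

\bibitem[Ka]{Ka} D.~Kazhdan, \emph{On $\varepsilon$-representations}, Israel J.\ Math.\ {\bf 43} (1982) 315--323.

\bibitem[KO]{KO} A.~Kirillov, Jr.\ and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv.\ Math.\ {\bf 171} (2002) 183--227, arXiv:math/0101219.

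\bibitem[Ki]{Ki} A.~Kitaev, \emph{Almost-idempotent quantum channels and approximate $C^*$-algebras}, arXiv:2405.02434.

\bibitem[KLR]{KLR} L.~Kong, Q.~Li and I.~Runkel, \emph{Cardy algebras and sewing constraints, II}, Adv.\ Math.\ {\bf 262} (2014) 604--681, arXiv:1310.1875.

\bibitem[KR]{KR} L.~Kong and I.~Runkel, \emph{Cardy algebras and sewing constraints, I}, Commun.\ Math.\ Phys.\ {\bf 292} (2009) 871--912, arXiv:0807.3356.

\bibitem[Le]{Le} D.C.~Lewellen, \emph{Sewing constraints for conformal field theories on surfaces with boundaries}, Nucl.\ Phys.\ B {\bf 372} (1992) 654--682.

\bibitem[LR]{LR} R.~Longo and K.-H.~Rehren, \emph{Nets of subfactors}, Rev.\ Math.\ Phys.\ {\bf 7} (1995) 567--597.

\bibitem[RT]{RT} I.~Raeburn and J.L.~Taylor, \emph{Hochschild cohomology and perturbations of Banach algebras}, J.\ Funct.\ Anal.\ {\bf 25} (1977) 258--266.

\bibitem[Wo]{Wo} L.~Woike, \emph{The construction of correlators in finite rigid logarithmic conformal field theory}, arXiv:2507.22841.

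\end{thebibliography}
\end{document}
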